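# Spin Gap at Repulsive U in a Dilute Chain of Berry Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two electrons in the electron–pseudospin chain bind for on-site repulsion up to $U=4t$. We prove that this pairing survives in the thermodynamic limit at finite density. For $0\le U<4t$, the energy of any number of electrons is at least that of independent bound pairs plus $E_bS/5$, where $E_b$ is the two-body binding energy and $S$ the total spin. We deduce that the density rises continuously from zero, and that at small positive density there is a spin gap uniform in the chain length. As the density tends to zero, the gap tends to a limit between $E_b/5$ and $E_b$. For $U\ge4t$ the limit is zero. No bosonization or numerical input is used.

## I. Introduction

A dynamical Jahn–Teller molecule can have an orbital doublet as its ground state when it holds an odd number of electrons, and an orbital singlet when the number is even. In a lattice of such molecules every hop switches this degeneracy on two sites. Manini, Tosatti and Doniach [1] described the effect by the electron–pseudospin (EP) Hamiltonian

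$$
H=-\frac t2\sum_{x,\sigma}\big(c^\dagger_{x\sigma}c_{x+1,\sigma}+{\rm H.c.}\big)\big(\Lambda^+_x\Lambda^-_{x+1}+{\rm H.c.}\big)+U\sum_x n_{x\uparrow}n_{x\downarrow}. \tag{1}
$$

Here $\Lambda_x$ is a spin-1 operator, constrained to $\Lambda^z_x=\pm1$ on singly occupied sites and $\Lambda_x^z=0$ otherwise.

Santoro *et al.* [2] solved the two-electron problem and found a bound state for $U<4t$. They noted that the model has no Bethe-ansatz solution, checked numerically at $U=0$ that two pairs repel, and passed to finite density by assuming a smooth zero-density limit. Santoro, Manini, Parola and Tosatti [3] then proposed a full phase diagram, based on bosonization, limiting cases and rings of up to 16 sites. Its most striking feature is a paired, spin-gapped phase at low density that withstands a repulsion as large as the bandwidth.

Two-body binding does not by itself imply such a phase. The pairs could bind into larger clusters, or separate from the vacuum as they do in the $t$–$J$ chain at large $J$ [4]. Moreover, a gap found at fixed particle number need not survive when the length grows at fixed density.

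Related exact results do not settle these questions. An anisotropic $t$–$J$ chain with bound pairs has been solved by Bethe ansatz [5]. The absence of binding beyond pairs has been proved for zero-range fermions in the continuum [6]. Grover [7] recently proved a volume-independent spin gap for the attractive Hubbard model when a singly occupied site costs sufficiently more than the hopping energy. In (1) the on-site term is repulsive, and the pairs become arbitrarily large as $U\to4t$.

We consider open chains of $L$ sites. Let $E_b$ be the two-body binding energy, with $E_b=0$ for $U\ge 4t$, and let $\mu_0=-2t-E_b/2$. Let $E_L(\mu)$ be the lowest eigenvalue of $H-\mu N$, and $E_L(\mu;S)$ the lowest one at total spin $S$. We define the spin gap as

$$
\Delta_L(\mu)=\min_{S>0}\frac{E_L(\mu;S)-E_L(\mu)}{S}.
$$

**Theorem 1.** *For every $U\ge0$ and every $L$, a state with $N$ electrons and total spin $S$ has energy at least $\mu_0N+E_bS/5$.*

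Let $\Delta_*$ be the largest constant that can replace $E_b/5$ in Theorem 1. A single electron at the band bottom gives an upper bound, so

$$
E_b/5\le\Delta_*\le E_b .
$$

**Theorem 2.** *Let $U\ge0$.*

*(i) As $L\to\infty$, the ground-state density stays bounded away from zero for each $\mu>\mu_0$. It tends to zero as $\mu\downarrow\mu_0$.*

*(ii) If $U<4t$ and $0<\Delta<\Delta_*$, there is $\delta_0>0$ such that $\Delta_L(\mu)\ge\Delta$ for all $L$ and all $\mu\le\mu_0+\delta_0$.*

*(iii) $\displaystyle\lim_{\mu\downarrow\mu_0}\liminf_{L\to\infty}\Delta_L(\mu)=\Delta_*$. This limit is positive if and only if $U<4t$.*

The spin gap of the dilute paired phase proposed in Refs. [2,3] thus becomes a theorem over the whole repulsive window, with the thermodynamic limit taken first. We do not determine the exponent $K_\rho$, and we do not establish the rest of the phase diagram.

Section II proves Theorem 1 and Theorem 2(i). Section III proves the remaining statements. From now on $t=1$.

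## II. Definitions and exact results near the band bottom

A site is empty ($0$), doubly occupied ($d$, a *doublon*), or singly occupied in one of four states $\alpha=(\sigma,\Lambda^z)$ (a *single*). Let $\bar\alpha$ denote $\alpha$ with both labels reversed. If all up-spin operators are ordered before the down-spin ones, no fermionic signs appear on an open chain. Then $H=\sum_jT_j+UN_d$ acts on $(\mathbb C^6)^{\otimes L}$, where $N_d$ counts doublons. The nonzero elements of the hopping $T_j$ on the bond $(j,j+1)$ are

$$
\langle0\alpha|T|\alpha0\rangle=\langle d\alpha|T|\alpha d\rangle=\langle\alpha\bar\alpha|T|d0\rangle=\langle\alpha\bar\alpha|T|0d\rangle=-1 \tag{2}
$$

and their transposes.

Put $|s\rangle=\frac12\sum_\alpha|\alpha\bar\alpha\rangle$. The states $|d0\rangle$ and $|0d\rangle$ couple only to $|s\rangle$, with amplitude $-2$. Hence $\|T_j\|=2\sqrt2$, and since $T_j|00\rangle=0$,

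$$
T_j\ge-3,\qquad T_j\ge-3(n_j+n_{j+1}). \tag{3}
$$

We write $M=N_\uparrow-N_\downarrow$. By spin-rotation invariance, a lower bound on the energy in terms of $|M|/2$ is equivalent to the same bound in terms of $S$.

### A. Two electrons

We recall the solution of Ref. [2]. At zero total momentum, give amplitude $u^{-r}$ to two singles in the state $|s\rangle$ at distance $r\ge1$, and amplitude $1/2$ to the doublon. This is an eigenstate of energy $-2(u+1/u)$ when $U=6/u-2u$. The range $0\le U<4$ corresponds to $1<u\le\sqrt3$. For $U\ge4$ we set $u=1$. Then

$$
\mu_0=-(u+1/u),\qquad w:=E_b/2=(u-1)^2/u .
$$

In the operator $H_0=H-\mu_0N$, a single has on-site energy $u+1/u$, and a doublon has on-site energy at least $8/u$.

### B. Orthogonal dimers

Consider $m$ singles in a row, with internal space $(\mathbb C^4)^{\otimes m}$. Let $P_i$ project factors $i,i+1$ onto $|s\rangle$. These projectors obey the Temperley–Lieb relation [8]

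$$
P_iP_{i\pm1}P_i=P_i/16 .
$$

Neighboring projectors do not commute, so one cannot say which electrons are paired. We remove this obstacle by orthogonalizing from left to right, in the spirit of the Jones–Wenzl recursion [9]. Set $Q_0=Q_m=0$. For $1\le i<m$, let $Q_i$ be the orthogonal projector onto the range of $(1-Q_{i-1})P_i$.

**Lemma 1.**

(a) *$Q_i$ acts only on the first $i+1$ factors and commutes with $M$. All the $Q_i$ commute, and $Q_iQ_{i-1}=0$.*

(b) *$P_i\le Q_{i-1}+Q_i$. Also $Q_1=P_1$, and $Q_i=P_i$ on the range of $Q_{i-2}$.*

(c) *$P_iQ_{i-1}P_i\le aP_i$, with $a=0.067$.*

(d) *$|M|\le m-2\sum_iQ_i$.*

*Proof.* (a) Only the mutual commutation needs an argument, and we use induction on $i$. Let $j\le i-2$. Then $Q_j$ commutes with $P_i$, which acts on other factors. It commutes with $Q_{i-1}$, by orthogonality if $j=i-2$ and by induction otherwise. Hence it commutes with $Q_i$.

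(b) The first statement follows from $P_i=Q_{i-1}P_i+(1-Q_{i-1})P_i$. The last holds because $Q_{i-1}$ vanishes on the range of $Q_{i-2}$.

(c) The claim is trivial for $i=1$. Assume it for $i$ and put $G=(1-Q_{i-1})P_i$. Then $G^\dagger G\ge(1-a)P_i$, so $GG^\dagger\ge(1-a)Q_i$. Since $Q_{i-1}$ commutes with $P_{i+1}$,

$$
P_{i+1}Q_iP_{i+1}\le\frac{(1-Q_{i-1})P_{i+1}P_iP_{i+1}(1-Q_{i-1})}{1-a}\le\frac{P_{i+1}}{16(1-a)} .
$$

The induction closes because $16a(1-a)>1$.

(d) We show by induction on $p$ that $|M|\le m-2p$ on the range of a product of $p$ distinct $Q$'s. Write a nonzero product as $Q_i\Pi$, where $i$ is the largest index. Then $\Pi$ acts only on factors to the left of $i$, and $Q_i\Pi$ has the same range as $(1-Q_{i-1})P_i\Pi$. The range of $P_i\Pi$ consists of $|s\rangle$ tensored with the range of $\Pi$ on the other $m-2$ factors. There $|M|\le(m-2)-2(p-1)$ by induction. Finally, $1-Q_{i-1}$ conserves $M$. ∎

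In a joint eigenspace of the $Q$'s, we call electron $i$ a *left end* of a dimer if $Q_i=1$, a *right end* if $Q_{i-1}=1$, and a *monomer* otherwise. Part (d) says that there are at least $|M|$ monomers.

We also set $F_1=0$ and $F_i=1-Q_{i-2}$ for $2\le i\le m+1$. If $i$ is a left end, then $F_i=1$ means that it follows a monomer. Likewise, $F_{m+1}=1$ means that the row ends with a monomer.

### C. Any number of electrons

Let $V_x$ project onto the configurations in which the sites $x-1,x,x+1$ are all non-empty. We prove the following stronger form of Theorem 1: there is $c=c(U)>0$ such that, on every open chain,

$$
H_0\ge\frac w5|M|+c\sum_xV_x . \tag{4}
$$

The method is the usual ground-state representation, with operator-valued weights. Decompose a state according to its occupation pattern. In each pattern the doublons divide the singles into *runs*, and we apply Lemma 1 to each run separately.

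Put $\rho=u+(u^2-1)/6$. For the $i$th single of a run, define

$$
R_i=\begin{cases}1&\text{on a monomer,}\\ 1/u&\text{on a right end,}\\ u&\text{on a left end with }F_i=0,\\ \rho&\text{on a left end with }F_i=1,\end{cases}
\qquad\qquad B_i=\frac4u+\frac{2w}5F_i .
$$

**Step 1: bounding the hops.** For any positive definite operator $A$,

$$
-2\,{\rm Re}\langle\psi,\psi'\rangle\ge-\langle\psi,A\psi\rangle-\langle\psi',A^{-1}\psi'\rangle .
$$

This replaces a hop between two patterns by an energy cost in each of them. We apply it to the three kinds of hop in (2).

1. *A single hops onto an empty site.* The runs do not change, and we take $A=R_i$. The single then pays $R_i$ if the site on its right is empty, and $R_i^{-1}$ if the site on its left is empty.

2. *A single and a doublon are exchanged.* We take $A=1$. Each single–doublon bond pays $1$.

3. *Adjacent singles $i,i+1$ turn into $d0$ or $0d$.* The amplitude is $-2\langle s|$, and we take $A=B_i$ on the pattern containing the doublon. In that pattern, the first $i-1$ singles form the run just to the left of the doublon. So $F_i$ becomes the projector $F_d$ onto the states in which this run ends with a monomer. The doublon pays $4/u+(2w/5)F_d$ for each empty neighbor. The two singles pay $4B_i^{-1}P_i$ for each of the two processes.

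Subtract these costs from the on-site energies. We find that $H_0$ is bounded below by an operator that preserves the pattern:

$$
H_0\ge\sum_{\rm singles}\Big(u+\frac1u-R_i-R_i^{-1}\Big)-\frac{4w}5\sum_{\rm doublons}F_d+\sum_{\substack{\text{adjacent}\\ \text{singles}}}C_i+\Big(\frac4u-1\Big)N_b . \tag{5}
$$

Here $N_b$ counts the bonds that join a doublon to a non-empty site, and

$$
C_i=D_i-8B_i^{-1}P_i,\qquad D_i=R_i+R_{i+1}^{-1}.
$$

The term $D_i$ is the cost saved when two adjacent singles block each other's hops.

**Step 2: the first two sums.** A monomer contributes $w$. A dimer contributes zero unless it follows a monomer, in which case it contributes $-(\rho+1/\rho-u-1/u)$. For $1<u\le\sqrt3$,

$$
\frac{\rho+1/\rho-2}{w}=\frac{u(u+7)^2}{6(u^2+6u-1)}\le\frac{16}9 .
$$

Indeed, this inequality is equivalent to $(u-1)(3u^2+13u-32)\le0$, and $13\sqrt3<23$. Such a dimer therefore costs at most $7w/9<4w/5$.

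A monomer can be followed by a dimer in its run, or it can be last in its run, but not both. So each monomer loses at most $4w/5$ in total. By Lemma 1(d), the first two sums in (5) add up to at least $w|M|/5$. For $u=1$ both sums vanish.

**Step 3: the contact terms.** We claim that $C_i\ge c_0(1-P_i)$ for some $c_0(U)>0$. If $u=1$, then $C_i=2(1-P_i)$. Let $u>1$. The projector $F_i$ commutes with $D_i$ and $P_i$, so we treat its two eigenspaces separately. Throughout, $D_i\ge1/u+1/\rho$.

Where $F_i=0$, Lemma 1(b) gives $P_i=Q_i$. On the range of $Q_i$ we have $D_i=2u=8B_i^{-1}$. Hence $C_i=D_i(1-P_i)$.

Where $F_i=1$, we have $D_i=\rho+u$ on the range of $Q_i$. On the range of $Q_{i-1}$, electron $i$ is a right end, and electron $i+1$ is either a monomer or a left end with $F_{i+1}=0$. There $D_i\ge2/u$. Lemma 1(b,c) now gives

$$
P_iD_i^{-1}P_i\le\Big[\frac{1-a}{\rho+u}+\frac{au}2\Big]P_i .
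$$

It suffices to show that

$$
\frac{1-a}{\rho+u}+\frac{au}2<\frac{B_i}8=\frac1{2u}+\frac w{20}, \tag{6}
$$

since then $8B_i^{-1}P_i\le(1-\epsilon)D_i$ for some $\epsilon(U)>0$.

With $g=u^2+12u-1$, we have $\rho+u=g/6$ and

$$
\frac{1-a}{\rho+u}+\frac{au}2-\frac1{2u}=\frac{u^2-1}{2u}\Big(a-\frac{1-a}g\Big).
$$

Thus (6) is equivalent to $(u+1)(67g-933)<100(u-1)g$, that is,

$$
33u^3+229u^2-1104u+1100>0 .
$$

The derivative $99u^2+458u-1104$ is negative on $[1,\sqrt3]$. The value of the cubic at $\sqrt3$ is $1787-1005\sqrt3>46$. This proves the claim.

**Step 4: three occupied sites.** If three consecutive non-empty sites include a doublon, one of their two bonds is counted by $N_b$, whose coefficient exceeds $1$. If all three are singles, then $(1-P_i)+(1-P_{i+1})\ge3/4$, because $\|P_iP_{i+1}\|=1/4$. Each bond lies in at most two triples. Hence (4) holds with $c=\min(3c_0/8,\,1/2)$. ∎

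### D. Onset of the density

The last term in (4) prevents a dense phase from coexisting with the vacuum.

**Lemma 2.** *For every $\varepsilon>0$ there are $\eta>0$ and $\ell$ such that, on every open chain,*

$$
H_0\ge\eta\,(N-\varepsilon L-2\ell). \tag{7}
$$

*Proof.* Fix an integer $\ell\ge\max(3,8/\varepsilon)$ and let $\eta\le1$. By (2), $H_0-\eta N$ has a normalized ground state $\psi$ with nonnegative amplitudes. Its energy is at most that of the vacuum, so (4) gives

$$
\sum_x\langle V_x\rangle\le2\eta L/c .
$$

Divide the chain into windows of $\ell$ sites and a remainder of fewer than $\ell$ sites. Let $p(\mathcal C)$ be the probability of the configuration $\mathcal C$ in a given window. Suppose that $\mathcal C'$ differs from $\mathcal C$ by one hop inside the window. Put $O=|\mathcal C\rangle\langle\mathcal C'|$, and let $h$ be the sum of the terms of $H_0-\eta N$ that touch the window.

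Since $\psi$ is an eigenstate, $\langle hO\rangle=\langle Oh\rangle$. Both $\langle Oh\rangle$ and the contribution to $\langle hO\rangle$ from the diagonal part of $h$ have modulus at most $\|h\|\sqrt{p(\mathcal C)}$. The off-diagonal contributions to $\langle hO\rangle$ are all nonpositive, and one of them equals $-p(\mathcal C')$. Therefore

$$
p(\mathcal C')\le2\|h\|\sqrt{p(\mathcal C)} .
$$

A single moves onto an empty neighbor in one hop, and a doublon does so in two. So if a window has at least three non-empty sites, at most $4\ell$ hops make three of them consecutive. Iterating the last inequality, such configurations have total probability at most $A_1\langle\sum_xV_x\rangle^\zeta$. Here the sum runs over triples inside the window, $\zeta=2^{-4\ell}$, and $A_1$ depends only on $\ell$ and $U$.

Every other configuration of the window contains at most four electrons. Summing over windows and using the concavity of $y^\zeta$,

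$$
\langle N\rangle\le\frac{4L}\ell+2LA_1\Big(\frac{2\eta\ell}c\Big)^\zeta+2\ell\le\varepsilon L+2\ell
$$

for small $\eta$. Since $\langle H_0\rangle\ge0$, the ground-state energy of $H_0-\eta N$ is at least $-\eta(\varepsilon L+2\ell)$. ∎

*Proof of Theorem 2(i).* Let $\delta=\mu-\mu_0>0$. A ground state of $H_0-\delta N$ satisfies $\langle H_0\rangle\le\delta\langle N\rangle$. For $\delta\le\eta/2$, Eq. (7) then gives $\langle N\rangle\le2\varepsilon L+4\ell$. As $\varepsilon$ is arbitrary, the density tends to zero with $\delta$.

Conversely, a long enough box holds one pair with negative energy $H_0-\delta N$. For $U\ge4$, use one electron instead. Filling the chain with such boxes gives $E_L(\mu)\le-c'L$ for large $L$, with $c'>0$. Since $H_0\ge0$, every ground state has $\langle N\rangle\ge c'L/\delta$. ∎

## III. The phase diagram at low density

The bound (4) is measured from the vacuum. At positive density the ground state lies an extensive amount below the vacuum, while the spin gap is of order one. We bridge this difference by localizing (4) and then applying a Peierls argument in imaginary time. The use of lines winding around the time circle, and the comparison with a system from which sites have been removed, follow Refs. [7,10]. Here they are applied to coarse-grained blocks instead of individual hops.

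Fix $U<4$ and $0<\Delta<\Delta_*$. For $\mu\le\mu_0+\delta_0$, consider the chain in a magnetic field,

$$
K=H-\mu N-\tfrac12\Delta M ,
$$

and let $E$ be its lowest eigenvalue. We shall prove that, for small $\delta_0$, every ground state of $K$ has $M=0$. This implies Theorem 2(ii), because a multiplet of spin $S$ contains a state with $M=2S$.

### A. A local energy inequality

Put $\theta=1-\Delta/\Delta_*$ and $\gamma=\theta\Delta_*/4$. Let $K^J$ be the same Hamiltonian on an interval $J$. From $H_0\ge\Delta_*|M|/2$ we get $K^J\ge\theta H_0^J-2\delta_0|J|$. Hence

$$
K^J\ge2\gamma|M_J|-2\delta_0|J|,\qquad K^J\ge\theta\eta\,(N_J-\varepsilon|J|-2\ell)-2\delta_0|J|. \tag{8}
$$

Let $J_b$ be disjoint, non-adjacent intervals, and let $\partial_b$ be the sum of the at most two hopping terms that leave $J_b$. The Hamiltonian on the complement of these intervals is bounded below by $E$. To see this, use its ground state, with all the $J_b$ empty, as a trial state for $K$. Thus

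$$
K-E\ge\sum_b\big(K^{J_b}+\partial_b\big). \tag{9}
$$

Define the *spin height* on the bond $(j,j+1)$ by

$$
\phi_j=\sum_{x\le j}(n_{x\uparrow}-n_{x\downarrow}).
$$

We regard sites outside the chain as permanently empty, so $\phi_j=0$ for $j\le0$ and $\phi_j=M$ for $j\ge L$. A hop across bond $j$ changes $\phi_j$ by $\pm1$ and changes no other height. For a set $I$ of $W$ consecutive bonds, define the mean height and the roughness:

$$
\bar\phi_I=\frac1W\sum_{j\in I}\phi_j,\qquad r_I=\frac1{W^2}\sum_{j,j'\in I}|\phi_j-\phi_{j'}| .
$$

**Lemma 3.** *Given $W_0$, there are an even $W\ge W_0$ and $\delta_0>0$, independent of $L$, with the following property. For any sets $I_b$ of $W$ consecutive bonds, with at least $W$ bonds between any two of them,*

$$
K-E\ge\sum_b\Big(\gamma\,r_{I_b}-\frac\gamma{24}\Big). \tag{10}
$$

*Proof.* Let $N^{(b)}$ count the electrons on the sites touched by $I_b$. We use (9) in two ways.

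First take $J_b$ to be the set of all those sites. By (3) and the second bound in (8),

$$
K-E\ge\sum_b\Big[\theta\eta\big(N^{(b)}-\varepsilon(W+1)-2\ell\big)-2\delta_0(W+1)-6\Big]. \tag{11}
$$

Next take $J_b$ to be the interval between two bonds $j,j'\in I_b$, omitting it if it is empty. Then $|M_{J_b}|=|\phi_j-\phi_{j'}|$. Use the first bound in (8) and the second bound in (3), and average over $j$ and $j'$. This gives

$$
K-E\ge\sum_b\Big[2\gamma\,r_{I_b}-2\delta_0(W+1)-\frac{12}WN^{(b)}\Big]. \tag{12}
$$

Let $\lambda=12/(\theta\eta W)$, and take $W$ so large that $\lambda\le1/2$. Add $\lambda$ times (11) to $1-\lambda$ times (12). The coefficient of $N^{(b)}$ is then nonnegative, and that of $r_{I_b}$ is at least $\gamma$. The remaining error for each $b$ is at most

$$
24\varepsilon+\frac{24\ell+72/(\theta\eta)}W+2\delta_0(W+1).
$$

Choose $\varepsilon$ first, which fixes $\eta$ and $\ell$. Then choose $W$, and finally $\delta_0$, so that this error is at most $\gamma/24$. ∎

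### B. The spin gap

Expand $Z={\rm Tr}\,e^{-\beta K}$ in hops. By (2) all weights are positive, so they define a probability measure $\mathbb P$ on trajectories periodic in the imaginary time $\tau$.

We shall estimate expectations that amount to replacing $K$ by a time-dependent operator $\tilde K(\tau)$. Suppose that the Hermitian part of $\tilde K(\tau)$ is at least $E-f(\tau)$. The time-ordered exponential then has norm at most $\exp(-\beta E+\int f)$. Since $Z\ge e^{-\beta E}$, the expectation is at most

$$
6^L\exp\int_0^\beta f(\tau)\,d\tau . \tag{13}
$$

The factor $6^L$ is harmless, because we let $\beta\to\infty$ at fixed $L$.

Set $\tau_0=1200/\gamma$ and $\xi=624$. Take $W$ and $\delta_0$ from Lemma 3 with $W_0=3\xi^2\tau_0$, and let $\beta$ be a large multiple of $\tau_0$. The *block* $b=(p,q)$ consists of the bonds and times

$$
\tfrac12pW<j\le\tfrac12pW+W,\qquad \tfrac12q\tau_0\le\tau<\tfrac12q\tau_0+\tau_0 \pmod\beta .
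$$

The blocks form a square lattice on a cylinder with $\nu=2\beta/\tau_0$ rows. Nearest neighbors share half their area.

Let $I$ be the set of bonds of $b$. Averaging over its time interval, define

$$
X_b=\frac1{\tau_0}\int r_I(\tau)\,d\tau,\qquad Y_b=\frac1{\tau_0^2}\iint|\bar\phi_I(\tau)-\bar\phi_I(\tau')|\,d\tau\,d\tau' .
$$

A block is *good* if $X_b<1/12$ and $Y_b<1/12$, and *bad* otherwise.

**Nonzero magnetization forces a bad circuit.** In a good block, the mean height difference between two independent uniform points is at most $2X_b+Y_b<1/4$. Heights are integers, so two such points have equal heights with probability greater than $3/4$. Hence a single value occupies more than $3/4$ of the block. We call it the block's label.

Good nearest neighbors have the same label, since each label occupies more than half of their overlap. Blocks to the left of the chain are good with label $0$, and those to the right are good with label $M$. If $M\ne0$, no nearest-neighbor path of good blocks can join the two sides. By planar duality, a circuit of bad blocks, with nearest-neighbor or diagonal steps, then winds around the time circle.

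**Bad blocks are unlikely.** Let $\mathcal B$ be a set of blocks with a common value of $p$ modulo 4 and of $q$ modulo 2. Their time intervals are equal or disjoint, and simultaneous blocks are separated as Lemma 3 requires.

The expectation of $\exp(\gamma\tau_0\sum_{\mathcal B}X_b)$ corresponds to subtracting $\gamma r_I$ from $K$ during each block. By (10) and (13), it is at most $6^Le^{50|\mathcal B|}$. Since $\gamma\tau_0/12=100$, Markov's inequality gives

$$
\mathbb P\big(X_b\ge\tfrac1{12}\text{ for all }b\in\mathcal B\big)\le6^Le^{-50|\mathcal B|}. \tag{14}
$$

For $Y_b$ we use exponential conjugation, as in Davies' heat-kernel bounds [11]. Fix two times $\tau_b,\tau_b'$ and a sign in each block, and consider

$$
\exp\Big(\xi\sum_{b\in\mathcal B}\pm\big[\bar\phi_I(\tau_b)-\bar\phi_I(\tau_b')\big]\Big).
$$

Between the two chosen times, this factor multiplies each hop across a bond of $I$ by $e^{\pm\xi/W}$, and the reverse hop by the inverse. The Hermitian part of the generator changes by

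$$
[\cosh(\xi/W)-1]\sum_{j\in I}T_j\ge-3\xi^2/W ,
$$

where we used (3) and $\xi\le W$. As $W\ge3\xi^2\tau_0$, Eq. (13) bounds the expectation by $6^Le^{|\mathcal B|}$.

Sum over the signs, using $e^{|y|}\le e^y+e^{-y}$, and average over the times with Jensen's inequality. The expectation of $\exp(\xi\sum_{\mathcal B}Y_b)$ is then at most $6^L(2e)^{|\mathcal B|}$. Since $\xi/12=52$,

$$
\mathbb P\big(Y_b\ge\tfrac1{12}\text{ for all }b\in\mathcal B\big)\le6^Le^{-50|\mathcal B|}. \tag{15}
$$

**Counting circuits.** A winding circuit visits every row, so it contains a self-avoiding path of $\nu$ bad blocks. Bad blocks lie in at most $L+3$ columns, so there are at most $(L+3)\nu\,8^\nu$ possible paths.

Sort the blocks of a path by $p$ modulo 4, by $q$ modulo 2, and by a condition that fails. One of these 16 classes has at least $\nu/16$ members, and it can be chosen in at most $2^\nu$ ways. Equations (14) and (15) give

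$$
\mathbb P(M\ne0)\le6^L(L+3)\,\nu\,\big(16\,e^{-50/16}\big)^\nu .
$$

Since $\ln16<50/16$, this tends to zero as $\beta\to\infty$. In that limit the Gibbs state becomes the uniform mixture of the ground states of $K$. All of them therefore have $M=0$. None of $\tau_0$, $W$ and $\delta_0$ depends on $L$, so Theorem 2(ii) is proved. ∎

### C. The zero-density limit of the gap

For $U<4$, the lower bound in Theorem 2(iii) follows from (ii). For $U\ge4$ it is trivial, since $\Delta_*=0$.

For the upper bound, take $\Delta'>\Delta_*$. Some chain of $L_0$ sites has a state with definite $N$ and $M\ge1$ such that $\langle H_0\rangle<\Delta'M/2$. Place this state next to a ground state of $L$ sites with definite particle number and nonnegative magnetization. The connecting bond has zero expectation. For $\delta=\mu-\mu_0>0$ we obtain

$$
\Delta_{L+L_0}(\mu)\le\Delta'+2\big[E_L(\mu)-E_{L+L_0}(\mu)\big].
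$$

The bracket is nonnegative, and $E_L(\mu)\ge-2\delta L$ by (4). So the lower limit of the bracket as $L\to\infty$ is at most $2\delta L_0$. Letting $\delta\downarrow0$ and then $\Delta'\downarrow\Delta_*$ completes the proof. ∎

### D. Consequences

Take $U$, $\Delta$ and $\mu$ as in Theorem 2(ii), and let $\mathcal E$ denote lowest energies of $H$ at fixed particle number. Every ground state of $H-\mu N$ is a singlet with even $N$. For any such $N$,

$$
\mathcal E(N,S)-\mathcal E(N,0)\ge\Delta S,\qquad \mathcal E(N+1)+\mathcal E(N-1)-2\mathcal E(N)\ge\Delta .
$$

Thus triplet and single-electron excitations are both gapped.

Let $e(n,m)$ be the thermodynamic ground-state energy per site at densities $n=N/L$ and $m=M/L$. This function is convex. By Theorem 2(i), there is $n_0>0$ such that every $n\le n_0$ has a chemical potential not exceeding $\mu_0+\delta_0$. Hence

$$
e(n,m)\ge e(n,0)+\tfrac12\Delta|m|\qquad(0<n\le n_0).
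$$

On the other hand, $e(n,0)$ is differentiable at all but countably many densities. At those densities the chain has a spin gap and no thermodynamic charge gap.

Spin and single-electron correlations decay exponentially with distance, uniformly in $L$. This follows from the clustering argument of Hastings and Koma [12], which uses the gap only for the intermediate states reached by the two operators and their adjoints. For operators that change $M$, all these states lie at least $\Delta/2$ above the ground state.

Finally, exchanging $0$ and $d$ preserves (2) and $M$. It sends $n\to2-n$ and $\mu\to U-\mu$. The same conclusions therefore hold for a nearly full band.

## IV. Conclusions

For every repulsion $0\le U<4t$, the dilute EP chain is paired and spin-gapped in the thermodynamic limit. No cluster of any size has a lower energy per electron than a pair, and the density rises from zero without a jump. The two-body threshold $4t$ is exactly where the zero-density limit of the many-body spin gap vanishes. At $U=0$, where $E_b=(8/\sqrt3-4)t$, the gap exceeds $0.12t$ at all small enough densities.

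Orbital degeneracy plays two roles. It enhances the amplitude for forming a doublon, which binds the pairs. It also reduces the overlap of neighboring singlets to $1/4$, and this small overlap is what makes inequality (6) hold.

Several parts of the picture of Ref. [3] are not reached. Our density window is small, and we have not computed its size. We expect $\Delta_*=E_b$, but have proved this only within a factor of five. The decay exponent of the pair correlations, the spin gap at finite density for $U\ge4t$, and the transition at half filling require other methods.
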